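\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A change of variables for the generalized\\ parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Gubinelli, Imkeller and
Perkowski for the renormalized non-linear parabolic Anderson model, under its
original assumptions. A change of variables along the flow of the non-linearity
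leads to a PDE in which every product is classical. After that the proof needs
only multiplication in H\"older spaces, the smoothing of the heat semigroup and
the comparison principle, and it works on arbitrary time intervals.
\end{abstract}

\section{Introduction}

This paper is about the generalized parabolic Anderson model (\textsc{pam})
\[
  Lu=F(u)\diamond\xi,\qquad L=\partial_t-\Delta ,
\]
where $u\colon\R_+\times\T^2\to\R$ and where $\xi$ is a time independent
distribution, for instance a white noise on $\T^2$. Gubinelli, Imkeller and
Perkowski~\cite{GIP15} introduced paracontrolled distributions and applied them
to three equations. Two of these, rough differential equations and systems of
Burgers type, belong to the circle of problems treated by rough path theory. The
third is \textsc{pam}, which lay beyond that theory, and its solution is the
main result of their work. Our aim is to prove this result by classical means.

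For a distribution $\xi$ on $\T^2$ with mean $m$, let $\vartheta$ be the mean
zero solution of $-\Delta\vartheta=\xi-m$. We write $\CC^\alpha$ for the
H\"older--Besov spaces, $\circ$ for Bony's resonant product, and
$P_t=e^{t\Delta}$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(2/3,1)$, $\beta\in(2-2\alpha,\alpha]$,
$F\in C_b^{2+\beta/\alpha}$ and $u_0\in\CC^\alpha$. Let
$\xi^\varepsilon\in C(\T^2)$ and $c_\varepsilon\in\R$ be such that
\[
  (\xi^\varepsilon,\ \vartheta^\varepsilon\circ\xi^\varepsilon-c_\varepsilon)
  \longrightarrow(\xi,\eta)
  \quad\text{in }\CC^{\alpha-2}\times\CC^{2\alpha-2}
  \quad\text{as }\varepsilon\to0,
\]
and let $u^\varepsilon$ solve
\[
  Lu^\varepsilon=F(u^\varepsilon)\xi^\varepsilon
  -c_\varepsilon F'(u^\varepsilon)F(u^\varepsilon),\qquad u^\varepsilon(0)=u_0 .
\]
Then there is a function $u$, determined by $(u_0,\xi,\eta)$ alone, such that for
every $T>0$ we have $u-P_\cdot u_0\in C_T\CC^\alpha$ and
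$\sup_{t\le T}\|u^\varepsilon(t)-u(t)\|_\alpha\to0$.
\end{theorem}

This is \cite[Theorem~5.4]{GIP15}. There the convergence holds up to some time
$T^*>0$, which for $F\in C^3$ can be taken to be the explosion time of
$\|u(t)\|_\infty$. Both assertions follow from ours, in which $T^*=\infty$; see
also Remark~\ref{rem:unbounded} for unbounded $F$. We subtract $P_tu_0$ only
because, for general $u_0\in\CC^\alpha$, this function is not continuous in
$\CC^\alpha$ at $t=0$. The space $C_T\CC^\alpha$ in \cite{GIP15} has to be read
with the same proviso, as the case $F=0$ shows.

The idea is the following. Let $\Phi$ be the flow of the vector field $F$, let
$\theta$ solve $L\theta=\xi$ with $\theta(0)=0$, and write $u=\Phi(\theta,v)$. By
the chain rule, the singular term $F(u)\xi$ drops out of the equation for $v$.
The counterterm combines with $|\nabla\theta|^2$, and we are left with
\[
  Lv=A(\theta,v)\,(|\nabla\theta|^2-c)
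  +\big(B(\theta,v)\nabla\theta+\nabla[H(\theta,v)]\big)\cdot\nabla v
\]
for explicit functions $A,B,H$. The assumption on the noise says that
$|\nabla\theta|^2-c$ is controlled in $\CC^{2\alpha-2}$. So $v$ has almost
$2\alpha$ derivatives, and since $3\alpha>2$ all the products are well defined.

Two choices make the estimates short. First, because $\theta(0)=0$, the whole
right hand side is small at time $t$ when viewed at the length scale $\sqrt t$,
even if $u_0$ is merely continuous. Second, we never expand the gradient
$\nabla[H(\theta,v)]$, and therefore need no more regularity of $F$ than
\cite{GIP15} does. There is no paracontrolled ansatz, no commutator estimate, no
paralinearization and no modified paraproduct. Paraproducts appear only to
convert the hypothesis on $\vartheta\circ\xi$ into one on $|\nabla\vartheta|^2$.

The price is generality. We use that a single vector field multiplies a single
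noise, and we make no claim about the rough differential equations and Burgers
systems of \cite{GIP15}.

\paragraph{Relevant literature.}
The ingredients have the following origins.
\begin{itemize}
\item[--] Removing a noise by the flow of its coefficient is the method of
Doss~\cite{Dos77} and Sussmann~\cite{Sus78}. Lions and Souganidis~\cite{LS00} and
Buckdahn and Ma~\cite{BM01} applied it to PDEs whose noise is rough in time only.
\item[--] The closest work is that of Hairer and Labb\'e~\cite{HL15}, who solve
the linear equation $F(u)=u$ by an exponential change of variables. Our
substitution is the non-linear version of theirs. They remark that their
construction, as it stands, does not apply to the generalized model, and we are
not aware of an earlier proof of Theorem~\ref{thm:main} along these lines.
\item[--] The absence of explosion is known. It was proved for restricted ranges
of $\alpha$ by Chandra, Feltes and Weber~\cite{CFW24} and by Shen, Zhu and
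Zhu~\cite{SZZ24}. Esquivel and Schwarzfischer~\cite{ES26} proved it for smooth
$F$ in the whole subcritical regime, on top of the local theory of regularity
structures. The comparison with constant initial conditions in
Section~\ref{sec:global} is their argument.
\end{itemize}

\paragraph{Alternative approaches.}
Local solutions to \textsc{pam} can also be constructed with regularity
structures~\cite{Hai14}, with a paracontrolled calculus based on the heat
semigroup~\cite{BB16}, or with flow equations~\cite{Duc21,CF24}. These theories
reach far beyond Theorem~\ref{thm:main}, but each first has to develop a calculus
for the singular product, a step which is absent here.

\paragraph{Plan of the paper.}
In Section~\ref{sec:change} we derive the equation for $v$ and estimate its right
hand side. Section~\ref{sec:pam} contains the proof of Theorem~\ref{thm:main} and
its application to white noise. Appendix~\ref{sec:besov} lists the textbook facts
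that we use, together with two simple consequences.

\paragraph{Notation and conventions.}
Functions on $\T^2=(\R/2\pi\Z)^2$ are regarded as periodic functions on $\R^2$.
With $[\,\cdot\,]_s$ the H\"older seminorm, we equip
$\CC^s=B^s_{\infty,\infty}(\R^2)$ with the norm
\[
  \|f\|_s=
  \begin{cases}
    \sup_{0<t\le1}t^{-s/2}\|P_tf\|_\infty, & s<0,\\
    \|f\|_\infty+[f]_s, & 0<s<1,\\
    \|f\|_\infty+\|\nabla f\|_{s-1}, & 1<s<2,
  \end{cases}
\]
and we set $C_T\CC^s=C([0,T],\CC^s)$. For $t\in(0,1]$, the norm at scale
$\sqrt t$ is
\[
  \|f\|_{s,t}=\|\Lambda_tf\|_s,\qquad \Lambda_tf=f(\sqrt t\,\cdot\,).
\]
For $\gamma\in(0,1]$, the space $C_b^{k+\gamma}$ consists of the functions with
bounded derivatives of orders $0,\dots,k$ whose $k$-th derivatives are
$\gamma$-H\"older (Lipschitz if $\gamma=1$).

We fix $\alpha,\beta,F$ as in Theorem~\ref{thm:main} and put
\[
  \gamma=\beta/\alpha,\qquad \kappa=\tfrac12(2\alpha+\beta-2)>0,\qquad
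  r=2\alpha-\kappa,\qquad r'=\alpha+\beta-\kappa .
\]
Then $1<r'\le r<2$, and
\begin{equation}\label{eq:exponents}
  (r-1)+(\beta-1)=(r'-1)+(\alpha-1)=\kappa>0 .
\end{equation}
The notation $\lesssim$ hides a constant which may depend on $\alpha$, $\beta$,
$\|F\|_{C_b^{2+\gamma}}$ and on the bounds called $R$ and $M$ below. It never
depends on $F$ in any other way.

\section{The change of variables}\label{sec:change}

\subsection{The flow of $F$}\label{sec:flow}

By \emph{data} we mean a triple $(u_0,\xi,c)\in C(\T^2)\times C(\T^2)\times\R$.
Consider the equation
\begin{equation}\label{eq:pam}
  Lu=F(u)\xi-cF'(u)F(u),\qquad u(0)=u_0 .
\end{equation}
Its right hand side is bounded and Lipschitz in $u$, so the classical theory
applies \cite{Fri64,Lun95}. There is a unique global mild solution, and
$u-P_\cdot u_0\in C_T\CC^\alpha$ for all $T$. The solution depends continuously
on $(u_0,\xi)$ in the uniform norm, and it is increasing in $u_0$ (the comparison
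principle). If $u_0$ and $\xi$ are smooth, which we assume in this subsection,
then $u\in C^{1,2}([0,T]\times\T^2)$.

Define $\Phi\in C^2(\R^2)$ by $\partial_a\Phi(a,y)=F(\Phi(a,y))$ and
$\Phi(0,y)=y$. Then
\[
  \partial_y\Phi=e^H,\qquad H(a,y)=\int_0^aF'(\Phi(s,y))\dd s .
\]
Let $\theta$ solve $L\theta=\xi$ with $\theta(0)=0$, and set
\[
  Z=|\nabla\theta|^2-c,\qquad v=\Phi(-\theta,u),
  \qquad\text{so that}\qquad u=\Phi(\theta,v).
\]
Writing $e^H$ for $e^{H(\theta,v)}$, we have
$\nabla u=F(u)\nabla\theta+e^H\nabla v$, and likewise for $\partial_tu$. Hence
\begin{align*}
  Lu&=F(u)L\theta+e^HLv-F'(u)\nabla u\cdot\nabla\theta
      -e^H\nabla[H(\theta,v)]\cdot\nabla v\\
    &=F(u)\xi-F'(u)F(u)|\nabla\theta|^2
      +e^H\Big(Lv-\big(F'(u)\nabla\theta+\nabla[H(\theta,v)]\big)\cdot\nabla v\Big).
\end{align*}
We compare this with \eqref{eq:pam}. To record the outcome, introduce
\begin{gather*}
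  B=F'(\Phi),\qquad A=e^{-H}F'(\Phi)F(\Phi),\\
  K(a,y)=\int_0^1B(sa,y)\dd s,\qquad E(a,y)=\int_0^1F(\Phi(sa,y))\dd s,
\end{gather*}
so that $H=aK$ and $\Phi=y+aE$.

\begin{lemma}\label{lem:transform}
For smooth data, $v$ is of class $C^{1,2}$, $u=v+\theta E(\theta,v)$, and
\begin{equation}\label{eq:v}
  Lv=N(\theta,Z,v),\qquad v(0)=u_0,
\end{equation}
where
\[
  N(\theta,Z,v)=A(\theta,v)Z+b\cdot\nabla v,\qquad
  b=B(\theta,v)\nabla\theta+\nabla[\theta K(\theta,v)].
\]
On the strip $[-1,1]\times\R$ we have $A,B,K\in C_b^{1+\gamma}$ and
$E\in C_b^{1+1}$, with norms $\lesssim1$.
\end{lemma}

\begin{proof}
Only the last sentence remains to be shown. On the strip, $H$,
$\partial_aH=F'(\Phi)$ and $\partial_yH=\int_0^aF''(\Phi)e^H\dd s$ are bounded. So
$\nabla\Phi=(F(\Phi),e^H)$ is bounded and Lipschitz. It follows that
$F(\Phi),E\in C_b^{1+1}$ and $B\in C_b^{1+\gamma}$. Then $K$, $H=aK$ and $A$ are
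in $C_b^{1+\gamma}$ as well.
\end{proof}

\subsection{Estimates for the non-linearity}

In the next lemma $\theta,Z,v$ are arbitrary functions on $\R^2$, and time plays
no role. We abbreviate $A=A(\theta,v)$, $\tilde A=A(\tilde\theta,\tilde v)$, and
so on.

\begin{lemma}\label{lem:N}
Suppose that $\|\theta\|_\alpha+\|Z\|_{2\alpha-2}\le\delta\le1$ and
$\|v\|_r\le M$, and that $(\tilde\theta,\tilde Z,\tilde v)$ satisfies the same
bounds. Set
$e=\|\theta-\tilde\theta\|_\alpha+\|Z-\tilde Z\|_{2\alpha-2}
+\delta\|v-\tilde v\|_{r'}$. Then
\[
  \|N\|_{2\alpha-2}+\|\theta E\|_\alpha\lesssim\delta,\qquad
  \|N-\tilde N\|_{\alpha+\beta-2}+\|\theta E-\tilde\theta\tilde E\|_\alpha
  \lesssim e .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transform} and the composition estimate of
Lemma~\ref{lem:composition}, the functions $A,B,K,E$ are bounded in $\CC^\alpha$,
and
\[
  \delta\big(\|A-\tilde A\|_\beta+\|B-\tilde B\|_\beta+\|K-\tilde K\|_\beta
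  +\|E-\tilde E\|_\alpha\big)\lesssim e .
\]
Everything else is the product estimate \eqref{eq:product}, which gives the two
bounds on $\theta E$ at once. Since $2\alpha-1>0$ we have
$\|b\|_{\alpha-1}\lesssim\delta$. Since $3\alpha-2>0$ and $r+\alpha-2>0$, we get
$\|AZ\|_{2\alpha-2}+\|b\cdot\nabla v\|_{\alpha-1}\lesssim\delta$, which is the
bound on $N$.

For the difference, $\alpha+\beta-1>0$ shows that
\[
  b-\tilde b=(B-\tilde B)\nabla\theta+\tilde B\nabla(\theta-\tilde\theta)
  +\nabla\big[\theta(K-\tilde K)+(\theta-\tilde\theta)\tilde K\big]
\]
satisfies $\|b-\tilde b\|_{\beta-1}\lesssim e$. Now write
\[
  N-\tilde N=\underbrace{(A-\tilde A)Z+\tilde A(Z-\tilde Z)}_{2\alpha-2}
  +\underbrace{(b-\tilde b)\cdot\nabla v}_{\beta-1}
  +\underbrace{\tilde b\cdot\nabla(v-\tilde v)}_{\alpha-1}.
\]
Each group has norm $\lesssim e$ in the space whose exponent is written below it.
For the first group we use $\beta+2\alpha-2>0$, and for the other two we use
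\eqref{eq:exponents}. All three exponents are at least $\alpha+\beta-2$.
\end{proof}

We will apply the lemma at scale $\sqrt t$, by means of the identity
\begin{equation}\label{eq:Nscaling}
  t\,\Lambda_tN(\theta,Z,v)=N(\Lambda_t\theta,\,t\Lambda_tZ,\,\Lambda_tv).
\end{equation}

\section{Solution of the parabolic Anderson model}\label{sec:pam}

Given data $(u_0,\xi,c)$, let $u$ solve \eqref{eq:pam} and put
\[
  \eta=\vartheta\circ\xi-c,\qquad w(t)=u(t)-P_tu_0 .
\]
We say that the data have \emph{size at most $R$} if $\|u_0\|_\infty$,
$\|\xi\|_{\alpha-2}$ and $\|\eta\|_{2\alpha-2}$ are at most $R$. Objects built
from a second set of data carry a tilde, and
\[
  D=\|u_0-\tilde u_0\|_\infty+\|\xi-\tilde\xi\|_{\alpha-2}
    +\|\eta-\tilde\eta\|_{2\alpha-2}.
\]
Our goal is to bound $w-\tilde w$ in $C_T\CC^\alpha$ by a multiple of $D$.

\subsection{Renormalization}

The constant $c$ enters \eqref{eq:v} only through $Z$, and $Z$ is controlled by
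$(\xi,\eta)$.

\begin{lemma}\label{lem:noise}
For smooth data of size at most $R$ and $t\in(0,1]$,
\begin{align*}
  \|\theta(t)\|_{\alpha,t}+t\|Z(t)\|_{2\alpha-2,t}&\lesssim t^{\alpha/2},\\
  \|(\theta-\tilde\theta)(t)\|_{\alpha,t}+t\|(Z-\tilde Z)(t)\|_{2\alpha-2,t}
  &\lesssim t^{\alpha/2}D .
\end{align*}
\end{lemma}

\begin{proof}
We have $\theta(t)=\vartheta-P_t\vartheta+tm$, and
$\|\vartheta\|_\alpha+|m|\lesssim\|\xi\|_{\alpha-2}$. Since
$\|\vartheta-P_t\vartheta\|_\infty\lesssim t^{\alpha/2}[\vartheta]_\alpha$ and
$[\theta(t)]_\alpha\le2[\vartheta]_\alpha$, we obtain
$\|\theta(t)\|_{\alpha,t}\lesssim t^{\alpha/2}\|\xi\|_{\alpha-2}$. As $\theta$ is
linear in $\xi$, this proves both claims for $\theta$.

As in \cite[Remark~5.10]{GIP15}, the Leibniz rule gives
$\nabla\vartheta\circ\nabla\vartheta
=\frac12\Delta(\vartheta\circ\vartheta)+\vartheta\circ(\xi-m)$. Together with
$|\nabla\vartheta|^2=\nabla\vartheta\circ\nabla\vartheta
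+2\nabla\vartheta\prec\nabla\vartheta$, this yields
\[
  Z(t)=\eta
  +\Big[\tfrac12\Delta(\vartheta\circ\vartheta)-\vartheta\circ m
        +2\nabla\vartheta\prec\nabla\vartheta\Big]
  -(2\nabla\vartheta-P_t\nabla\vartheta)\cdot P_t\nabla\vartheta .
\]
By \eqref{eq:bony}, the square bracket comes from a bounded bilinear map
$\CC^{\alpha-2}\times\CC^{\alpha-2}\to\CC^{2\alpha-2}$, evaluated at $(\xi,\xi)$.
By \eqref{eq:negative}, passing from $\|\cdot\|_{2\alpha-2}$ to
$\|\cdot\|_{2\alpha-2,t}$ costs a factor $t^{\alpha-1}$. For the last term,
$\Lambda_tP_t=P_1\Lambda_t$, \eqref{eq:heat} and \eqref{eq:negative} give
\[
  \|P_t\nabla\vartheta\|_{\alpha,t}\lesssim\|\nabla\vartheta\|_{\alpha-1,t}
  \lesssim t^{(\alpha-1)/2}\|\xi\|_{\alpha-2},
\]
so we can estimate it by \eqref{eq:product} with exponents $\alpha$ and
$\alpha-1$. Altogether $Z(t)=\eta+Q_t(\xi,\xi)$, where $Q_t$ is bilinear and
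\[
  \|\eta\|_{2\alpha-2,t}\le t^{\alpha-1}\|\eta\|_{2\alpha-2},\qquad
  \|Q_t(\xi,\xi')\|_{2\alpha-2,t}
  \lesssim t^{\alpha-1}\|\xi\|_{\alpha-2}\|\xi'\|_{\alpha-2}.
\]
Both claims for $Z$ follow, because $t^\alpha\le t^{\alpha/2}$.
\end{proof}

\subsection{Short times}

\begin{lemma}\label{lem:local}
For every $R>0$ there are $\tau\in(0,1]$ and $C>0$, depending only on
$R,\alpha,\beta$ and $\|F\|_{C_b^{2+\gamma}}$, such that for all data of size at
most $R$ and all $t\le\tau$,
\[
  \|w(t)\|_\alpha\le C,\qquad \|w(t)-\tilde w(t)\|_\alpha\le CD .
\]
\end{lemma}

\begin{proof}
After increasing $R$ we may assume that the data are smooth. Indeed, if we
approximate $u_0$ and $\xi$ uniformly by smooth functions, then $\eta$ converges
in $\CC^{2\alpha-2}$ by \eqref{eq:bony}, and $w$ converges uniformly, so the
bounds pass to the limit. By Lemma~\ref{lem:transform},
\begin{equation}\label{eq:mild}
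  v(t)-P_tu_0=\int_0^tP_{t-s}N(s)\dd s,\qquad N(s)=N(\theta(s),Z(s),v(s)).
\end{equation}
By Lemma~\ref{lem:noise}, if $\tau$ is small and $s\le\tau$, then
$(\Lambda_s\theta(s),s\Lambda_sZ(s))$ satisfies the hypothesis of
Lemma~\ref{lem:N} with $\delta=C_1s^{\alpha/2}\le1$, where $C_1\lesssim1$.

\smallskip\noindent\emph{Step 1: a bound for $v$.}
By \eqref{eq:heat} there is $C_0\ge1$ with
$\|P_tu_0\|_{r,t}=\|P_1\Lambda_tu_0\|_r\le C_0R$. Let $M=C_0R+1$. The function
\[
  \mu(t)=\|v(t)\|_{r,t}
  =\|v(t)\|_\infty+t^{1/2}\|\nabla v(t)\|_\infty+t^{r/2}[\nabla v(t)]_{r-1}
\]
extends continuously to $t=0$, with $\mu(0)\le R<M$. Suppose that $\mu\le M$ on
$[0,t]$ for some $t\le\tau$. Then Lemma~\ref{lem:N} and \eqref{eq:Nscaling} give
$s\|N(s)\|_{2\alpha-2,s}\lesssim s^{\alpha/2}$ for $s\le t$. Since
$r-(2\alpha-2)<2$, the Schauder estimate of Lemma~\ref{lem:schauder} turns
\eqref{eq:mild} into
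\begin{equation}\label{eq:vbound}
  \|v(t)-P_tu_0\|_{r,t}\lesssim t^{\alpha/2}.
\end{equation}
For small $\tau$ this implies $\mu(t)\le M-\frac12$. So $\mu$ does not reach $M$
on $[0,\tau]$, and \eqref{eq:vbound} holds for all $t\le\tau$. The same is true
for $\tilde v$.

\smallskip\noindent\emph{Step 2: a bound for $v-\tilde v$.}
By Step~1, $Y=\sup_{0<t\le\tau}\|(v-\tilde v)(t)\|_{r',t}$ is finite.
Lemmas~\ref{lem:N} and~\ref{lem:noise} give
$s\|(N-\tilde N)(s)\|_{\alpha+\beta-2,s}\lesssim s^{\alpha/2}(D+Y)$. Since
$r'-(\alpha+\beta-2)<2$, Lemma~\ref{lem:schauder} yields
\begin{equation}\label{eq:vdiff}
  \|(v-\tilde v)(t)-P_t(u_0-\tilde u_0)\|_{r',t}\lesssim t^{\alpha/2}(D+Y).
\end{equation}
Thus $Y\lesssim D+\tau^{\alpha/2}Y$. Decreasing $\tau$ once more, we get
$Y\lesssim D$.

\smallskip\noindent\emph{Step 3: return to $u$.}
We have $w=(v-P_\cdot u_0)+\theta E(\theta,v)$. We estimate the first term by
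\eqref{eq:vbound} and \eqref{eq:vdiff}, and the second by Lemma~\ref{lem:N} at
scale $\sqrt t$. This gives
\[
  \|w(t)\|_{\alpha,t}\lesssim t^{\alpha/2},\qquad
  \|(w-\tilde w)(t)\|_{\alpha,t}\lesssim t^{\alpha/2}D .
\]
It remains to note that
$\|f\|_{\alpha,t}=\|f\|_\infty+t^{\alpha/2}[f]_\alpha\ge t^{\alpha/2}\|f\|_\alpha$.
\end{proof}

\subsection{Arbitrary times}\label{sec:global}

Equation \eqref{eq:pam} is autonomous, and Lemma~\ref{lem:local} involves only the
supremum norm of the initial condition. So we can iterate the lemma as soon as we
have a bound on $\|u(t)\|_\infty$.

\begin{theorem}\label{thm:lipschitz}
For all $R,T>0$ there is $C_{R,T}$ such that any two sets of data of size at most
$R$ satisfy
\[
  \sup_{t\le T}\|w(t)-\tilde w(t)\|_\alpha\le C_{R,T}\,D .
\]
\end{theorem}

\begin{proof}
We bound $\|u(t)\|_\infty$ following \cite{ES26}. Let $\tau,C$ be given by
Lemma~\ref{lem:local}. For $a\in\R$, let $u^a$ solve \eqref{eq:pam} with the
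constant initial condition $a$. Then $u^a-a$ starts from $0$ and solves
\eqref{eq:pam} with $F(a+\cdot)$ in place of $F$. This function has the same norm
as $F$, so $|u^a-a|\le C$ on $[0,\tau]$ for every $a$. With $a=\|u(s)\|_\infty$,
the comparison principle gives $u^{-a}(t)\le u(s+t)\le u^a(t)$. Hence
$\|u(s+t)\|_\infty\le\|u(s)\|_\infty+C$ for $t\le\tau$, and therefore
\[
  \sup_{t\le T}\|u(t)\|_\infty\le R':=R+C(1+T/\tau).
\]
The same bound holds for $\tilde u$.

Now let $\tau',C'$ be given by Lemma~\ref{lem:local} for $R'$, and set
$g(t)=\|w(t)-\tilde w(t)\|_\alpha$. For $s\le T$ we have
\[
  w(s+t)=P_tw(s)+\big[u(s+t)-P_tu(s)\big],\qquad
  \|u(s)-\tilde u(s)\|_\infty\le\|u_0-\tilde u_0\|_\infty+g(s).
\]
Applying the lemma to the initial conditions $u(s)$ and $\tilde u(s)$, we get
$g(s+t)\le g(s)+C'(D+g(s))$ for $t\le\tau'$. Since $g(0)=0$, the claim follows
after $\lceil T/\tau'\rceil$ steps.
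\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $\varepsilon$ the data $(u_0,\xi^\varepsilon,c_\varepsilon)$ have
bounded size. By Theorem~\ref{thm:lipschitz}, the family
$u^\varepsilon-P_\cdot u_0$ is Cauchy in $C_T\CC^\alpha$ for every $T$. If a
second family of data has the same limit $(u_0,\xi,\eta)$, then the distance $D$
between the two families tends to $0$, so the solutions have the same limit.
\end{proof}

Letting $\varepsilon\to0$ in Theorem~\ref{thm:lipschitz}, we also see that $u$ is
a locally Lipschitz function of $(u_0,\xi,\eta)$. It agrees with the
paracontrolled solution of \cite{GIP15}, since both are limits of the same
approximations.

\begin{remark}\label{rem:unbounded}
Suppose that $F$ is only locally of class $C^{2+\gamma}$, for example $F\in C^3$
without any bounds. For $n>\|u_0\|_\infty$, choose $F_n\in C_b^{2+\gamma}$ equal
to $F$ on $[-n-1,n+1]$. Let $u_n^\varepsilon\to u_n$ be the corresponding
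solutions, and let $T_n>0$ be the first time at which $\|u_n(t)\|_\infty=n$. If
$T<T_n$ and $\varepsilon$ is small, then $|u_n^\varepsilon|<n+1$ on $[0,T]$, and so
$u^\varepsilon=u_n^\varepsilon$ there. Thus Theorem~\ref{thm:main} holds for all
$T<T^*=\sup_nT_n$, and if $T^*<\infty$, then $u$ is unbounded on $[0,T^*)$.
\end{remark}

\subsection{White noise}

For completeness we check the hypothesis of Theorem~\ref{thm:main} for white
noise. This is the standard second chaos computation, compare
\cite[Lemma~5.8]{GIP15}.

\begin{corollary}
Let $\alpha,\beta,F,u_0$ be as in Theorem~\ref{thm:main}, and let $\xi$ be a white
noise on $\T^2$. For a real Schwartz function $\psi$ with integral $1$, set
\[
  \xi^\varepsilon=\varepsilon^{-2}\psi(\cdot/\varepsilon)*\xi,\qquad
  c_\varepsilon=(2\pi)^{-2}\sum_{k\in\Z^2\setminus\{0\}}
  \frac{|\hat\psi(\varepsilon k)|^2}{|k|^2}.
\]
Then there is $u$, independent of $\psi$, such that
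$\sup_{t\le T}\|u^\varepsilon(t)-u(t)\|_\alpha\to0$ in probability for every $T$.
\end{corollary}

\begin{proof}
Write $\xi=(2\pi)^{-1}\sum_kg_ke^{ik\cdot x}$, with centered Gaussian variables
satisfying $\E[g_kg_l]=\mathbf 1_{k+l=0}$. In the notation of
Appendix~\ref{sec:besov}, let $\omega(k,l)=\sum_{|i-j|\le1}\rho_i(k)\rho_j(l)$.
Then $0\le\omega\le1$ and $\omega(k,-k)=1$, and for $k\ne0$ we have
$\omega(k,l)=0$ unless $|l|\lesssim|k|$. Therefore
\[
  \eta^\varepsilon:=\vartheta^\varepsilon\circ\xi^\varepsilon-c_\varepsilon
  =(2\pi)^{-2}\sum_{k\ne0,\;l}\frac{\omega(k,l)}{|k|^2}\,
  \hat\psi(\varepsilon k)\hat\psi(\varepsilon l)\,
  (g_kg_l-\mathbf 1_{k+l=0})\,e^{i(k+l)\cdot x}.
\]
Define $\eta$ by the same series with $\hat\psi$ replaced by $1$, and fix
$\nu\in(0,1-\alpha)$. On the support of $\omega$ we have
$|\hat\psi(\varepsilon k)\hat\psi(\varepsilon l)-1|\lesssim(\varepsilon|k|)^\nu$,
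with a constant depending on $\psi$. By Wick's formula,
\[
  \E|\Delta_j(\eta^\varepsilon-\eta)(x)|^2
  \lesssim2^{2j}\sum_{|k|\gtrsim2^j}\varepsilon^{2\nu}|k|^{2\nu-4}
  \lesssim\varepsilon^{2\nu}2^{2j\nu},\qquad
  \E|\Delta_j(\xi^\varepsilon-\xi)(x)|^2\lesssim\varepsilon^{2\nu}2^{2j(1+\nu)}.
\]
All moments are equivalent on a fixed Wiener chaos \cite[Theorem~3.50]{Jan97}, and
$B^s_{p,p}(\T^2)$ embeds into $\CC^{s-2/p}$. Taking $p$ large, we find that
$(\xi^\varepsilon,\eta^\varepsilon)\to(\xi,\eta)$ in
$L^p(\Omega;\CC^{\alpha-2}\times\CC^{2\alpha-2})$. Now apply
Theorem~\ref{thm:main} along almost surely convergent subsequences.
\end{proof}

\appendix
\section{H\"older--Besov spaces}\label{sec:besov}

Let $(\rho_j)_{j\ge-1}$ be a dyadic partition of unity by nonnegative radial
functions, with $\rho_i\rho_j=0$ for $|i-j|>1$, and let $\Delta_j$ be the
corresponding Fourier multipliers. Bony's decomposition~\cite{Bon81} is
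$fg=f\prec g+f\circ g+g\prec f$, where
\[
  f\prec g=\sum_{i<j-1}\Delta_if\,\Delta_jg,\qquad
  f\circ g=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg .
\]
For vectors we also sum over the components.

We use the following classical facts; see \cite[Chapter~2]{BCD11}, and
\cite[Chapter~5]{LR02} for the description by the heat semigroup. The norm
$\|f\|_s$ is equivalent to $\sup_j2^{js}\|\Delta_jf\|_\infty$. We have
$\|f\|_q\lesssim\|f\|_p$ for $q\le p$, and $\|\nabla f\|_{p-1}\lesssim\|f\|_p$. On
the torus, $\|\vartheta\|_\alpha+|m|\lesssim\|\xi\|_{\alpha-2}$. Moreover,
\begin{gather}
  \|fg\|_q\lesssim\|f\|_p\|g\|_q\qquad(q\le p,\ p+q>0),\label{eq:product}\\
  \|P_tf\|_p\lesssim t^{(q-p)/2}\|f\|_q\quad(q\le p,\ 0<t\le1),\qquad
  \|P_1f\|_p\lesssim\|f\|_\infty,\label{eq:heat}\\
  \|f\prec g\|_{p+q}\lesssim\|f\|_p\|g\|_q\quad(p<0),\qquad
  \|f\circ g\|_{p+q}\lesssim\|f\|_p\|g\|_q\quad(p+q>0).\label{eq:bony}
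\end{gather}
Since $\Lambda_t$ is multiplicative, \eqref{eq:product} holds with the same
constant for the norms $\|\cdot\|_{s,t}$.

\begin{lemma}\label{lem:composition}
Let $\nu\in(0,1]$, and let $G\in C_b^{1+\nu}$ be defined on a convex set. If
$f,\tilde f$ take values in this set and
$\|f\|_\alpha,\|\tilde f\|_\alpha\lesssim1$, then
\[
  \|G(f)\|_\alpha\lesssim\|G\|_{C_b^{1+\nu}},\qquad
  \|G(f)-G(\tilde f)\|_{\nu\alpha}
  \lesssim\|G\|_{C_b^{1+\nu}}\|f-\tilde f\|_\alpha .
\]
\end{lemma}

\begin{proof}
The first bound holds because $G$ is bounded and Lipschitz. For the second, write
$G(f)-G(\tilde f)=(f-\tilde f)\cdot\int_0^1\nabla G(\tilde f+s(f-\tilde f))\dd s$.
The integral is bounded in $\CC^{\nu\alpha}$, so \eqref{eq:product} applies.
\end{proof}

Next, $P_\sigma\Lambda_t=\Lambda_tP_{\sigma t}$ shows that
$\|f\|_{q,t}=\sup_{0<\sigma\le1}\sigma^{-q/2}\|P_{\sigma t}f\|_\infty$ for $q<0$.
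As $\|P_tf\|_\infty$ is nonincreasing in $t$, we read off that
\begin{equation}\label{eq:negative}
  \|f\|_{q,t}\le t^{q/2}\|f\|_q\quad\text{and}\quad
  \|f\|_{q,t}\le\|f\|_{q,s}\qquad(q<0,\ 0<s\le t\le1).
\end{equation}

\begin{lemma}\label{lem:schauder}
Let $q<0<p<q+2$ with $p\ne1$, and let $t\in(0,1]$. If $f$ is continuous on
$[0,t]\times\T^2$ and $s\|f(s)\|_{q,s}\le\lambda s^{\alpha/2}$ for $0<s\le t$, then
\[
  \Big\|\int_0^tP_{t-s}f(s)\dd s\Big\|_{p,t}\lesssim\lambda t^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
We have $\Lambda_tP_{t-s}=P_{1-s/t}\Lambda_t$. By \eqref{eq:heat} and
\eqref{eq:negative}, the left hand side is therefore at most a constant times
\[
  \int_0^t(1-s/t)^{(q-p)/2}\|f(s)\|_{q,s}\dd s
  \le\lambda t^{\alpha/2}\int_0^1(1-\sigma)^{(q-p)/2}\sigma^{\alpha/2-1}\dd\sigma ,
\]
and the last integral is finite.
\end{proof}

\end{document}
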